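\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\Mink}{\mathbb E^{1,2}}
\newcommand{\BTZ}{\mathbb E^{1,2}_0}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\isom}{\mathrm{Isom}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\reg}{\mathrm{Reg}}
\newcommand{\sing}{\mathrm{Sing}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}

\title{A short proof of the classification of Cauchy-compact flat spacetimes with extreme BTZ lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

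\begin{abstract}
Brunswic proved that Cauchy-compact Cauchy-maximal flat spacetimes of dimension $3$ with extreme BTZ lines are parametrized by the tangent bundle of the Teichm\"uller space of a punctured surface. We give a direct proof. To each admissible holonomy we associate one explicit spacetime, and we show that the developing map of any other spacetime with this holonomy induces a Cauchy-embedding into it. The argument uses elementary geometry of Minkowski space and classical facts on hyperbolic surfaces. It needs no theory of BTZ-extensions, no Choquet-Bruhat--Geroch Theorem, no smooth time function and no prior classification of regular flat spacetimes. It also covers the case without singular lines, which is Mess Theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and main result}

Minkowski space $\Mink$ is $\R\times\R^2$ with the quadratic form $q(t,\xi)=-t^2+|\xi|^2$ and its polar form $\langle\cdot,\cdot\rangle$. We put $e=(1,0,0)$, so that $t=-\langle\cdot,e\rangle$. Causal and chronological futures and pasts are denoted by $J^\pm$ and $I^\pm$. We write $\isom^\uparrow$ for the group of affine isometries preserving the time orientation, and $\isom_0=\SO_0(1,2)\ltimes\R^3$ for its identity component.

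\subsubsection*{Singular flat spacetimes}

The extreme BTZ model space $\BTZ$ is $\R^3$, with cylindrical coordinates $(v,r,\theta)$ and the metric
$$-2\,\dd v\,\dd r+r^2\dd\theta^2 .$$
(The coordinate $\tau$ of \cite{Bru21} is $v+r/2$.) This metric is flat away from the axis $\{r=0\}$, and $\partial_v$ points to the future. An \emph{$\BTZ$-manifold} is a $3$-manifold $M$ with charts in $\BTZ$ whose transition maps preserve the axis and are, away from it, isometries preserving orientation and time orientation. The points sent to the axis form the singular locus $\sing(M)$, whose components are the \emph{singular lines}. Its complement $\reg(M)$ is a flat spacetime, and has a developing map $\D$ and a holonomy $\rho$ with values in $\isom_0$.

A future causal curve of $M$ is a continuous curve made of a piece of a singular line, along which $v$ increases, followed by a future causal curve of $\reg(M)$. Either piece may be missing. The opposite order is impossible because $r$ cannot decrease along future causal curves.

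\subsubsection*{Causal conditions and deformation space}

A \emph{Cauchy-surface} is a topological surface which every inextendible causal curve meets exactly once, and $M$ is \emph{globally hyperbolic} if it has one. A \emph{Cauchy-embedding} is an embedding of globally hyperbolic $\BTZ$-manifolds which sends Cauchy-surfaces to Cauchy-surfaces. The manifold $M$ is \emph{Cauchy-maximal} if all its Cauchy-embeddings are onto.

Fix a closed oriented surface $\Sigma$ of genus $g$ and a set $S\subset\Sigma$ of $s$ points, with $2-2g-s<0$. Put $\Sigma^*=\Sigma\setminus S$ and $\Gamma=\pi_1(\Sigma^*)$. A \emph{marking} of $M$ is a homeomorphism from $(\Sigma,S)$ to $(C,C\cap\sing(M))$, where $C$ is a Cauchy-surface. By Lemma \ref{lem:split} below, a globally hyperbolic $\BTZ$-manifold can be marked if and only if it is homeomorphic to $\Sigma\times\R$ and has exactly $s$ singular lines. A marking labels these lines, and identifies $\pi_1(\reg(M))$ with $\Gamma$ up to inner automorphisms.

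Two marked manifolds are equivalent if some isometry between them preserves the time orientation and these identifications. We may disregard orientations, since a marking determines one. When $s=0$ we also identify a spacetime with its time reverse; otherwise the theorem below would count every holonomy twice \cite{Mes07}. The \emph{deformation space} $\M_{g,s}$ is the set of classes of Cauchy-maximal marked manifolds. We write $\T_{g,s}$ for the Teichm\"uller space of $\Sigma^*$.

\subsubsection*{Main result and earlier work}

\begin{theo}[Brunswic \cite{Bru21}]\label{theo:main}
Assume $2-2g-s<0$. Holonomy induces a bijection from $\M_{g,s}$, the deformation space of globally hyperbolic Cauchy-maximal $\BTZ$-manifolds homeomorphic to $\Sigma\times\R$ with $s$ marked singular lines, onto the tangent bundle $T\T_{g,s}$.
\end{theo}

The closest results are the following.
\begin{itemize}
\item The case $s=0$ is due to Mess \cite{Mes07}. Bonsante \cite{Bon05} extended it to higher dimensions, and Barbot \cite{Bar05} to spacetimes with a complete Cauchy-surface.
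\item Bonsante and Seppi \cite{BS16} treated massive particles. Nie and Seppi \cite{NS20} classified the regular domains invariant under an affine deformation of a lattice, in the wider setting of convex cones; no singular line is attached there.
\item Brunswic proved Theorem \ref{theo:main} in \cite{Bru16a,Bru16b} and in \cite{Bru21}. The latter proof shows that $\reg(M)$ is Cauchy-complete and absolutely maximal, applies Barbot's classification, and recovers $M$ from $\reg(M)$ through the existence and uniqueness of maximal BTZ-extensions. Examples are built by gluing polyhedra. The proof relies on singular versions of the theorems of Geroch and of Choquet-Bruhat--Geroch, and on smooth time functions for closed cone fields.
\end{itemize}
Our proof uses none of these results. We do not reprove the other theorems of \cite{Bru21}, which concern BTZ-extensions of more general spacetimes.

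\subsubsection*{Strategy of the proof}

We deduce Theorem \ref{theo:main} from a universal property. Admissible representations, which are the points of $T\T_{g,s}$, are defined in section \ref{sec:prelim}. The word \emph{expanding}, defined in section \ref{sec:graph}, matters only for $s=0$, where it selects a time orientation. For $s>0$ every marked manifold is expanding.

\begin{theo}\label{theo:univ}
For every admissible $\rho$ there is an expanding marked manifold $M_\rho$ of holonomy $\rho$ with the following property. For every expanding marked manifold $M$ of holonomy $\rho$, the developing map of $M$ induces a Cauchy-embedding $M\to M_\rho$.
\end{theo}

In section \ref{sec:graph} we show that a developed Cauchy-surface becomes an entire acausal graph once it is pushed to the future near the punctures. In section \ref{sec:hol} we deduce that its holonomy is admissible, and we write down such a surface for each admissible holonomy.

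In section \ref{sec:max} we build $M_\rho$ from an invariant convex domain $\Omega\subset\Mink$. The main observation is that $t$ is bounded below on $\Omega$, so that $t$ tends to $+\infty$ along every orbit in $\Omega$. On the other hand, because it crosses the singular lines, a compact Cauchy-surface develops onto the orbit of a \emph{bounded} subset of $\Mink$. It therefore meets the future of any point of $\Omega$ in a bounded set, and this makes it a Cauchy-surface of $M_\rho$. This one argument gives existence, uniqueness and maximality.

Several ingredients are borrowed. The covering argument in Proposition \ref{prop:graph} and the scaling in Proposition \ref{prop:exist} adapt Lemma 1 and Proposition 3 of \cite{Mes07}. The domain $\Omega$, and the use of hyperbolic elements to locate an invariant surface, come from \cite{Bar05}. The development of the model, its rigidity and the idea of pushing a surface by $1/r$ are in \cite{Bru21}. Singular lines are described as lightlike rays added to a convex domain in \cite{Bru16b}. Whatever we need of these is proved below.

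\subsection{Preliminaries}\label{sec:prelim}

\subsubsection*{The model space}

Consider the future lightlike vectors $u=(1,1,0)$ and $\ell(\theta)=\frac12(\theta^2+1,\theta^2-1,-2\theta)$ for $\theta\in\R$. They represent all the lightlike directions. Put $\Delta=\R u$ and
$$\D_0(v,r,\theta)=v\,u+r\,\ell(\theta).$$
Since $\langle u,\ell(\theta)\rangle=-1$ and $\langle\ell(\theta),\ell(\theta')\rangle=-(\theta-\theta')^2/2$, we have
\begin{equation}\label{eq:q}
q\big(\D_0(v,r,\theta)-\D_0(v',r',\theta')\big)=-2(v-v')(r-r')+rr'(\theta-\theta')^2 .
\end{equation}
The map $\D_0$ is an isometry from the universal cover of $\reg(\BTZ)$ onto the half-space $\{r>0\}$ of $\Mink$, where $r$ now denotes the linear form $-\langle\cdot,u\rangle$. We use $(v,r,\theta)$ as coordinates on this half-space, and $v$ as a coordinate on $\Delta$. By \eqref{eq:q}, both $r$ and $v$ are non-decreasing along the future causal curves of the half-space.

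The shift $\theta\mapsto\theta+a$ is the restriction of a linear isometry $P_a$. For $a\ne0$ it is parabolic, with fixed line $\Delta$. For every $x\in\Mink$,
\begin{equation}\label{eq:par}
P_a\,x=\tfrac12a^2\,r(x)\,u+O(|a|)\qquad\text{as }|a|\to\infty .
\end{equation}

\begin{lem}\label{lem:rigid}
An element of $\isom_0$ which normalizes the group $\langle P_{2\pi}\rangle$ has the form $(v,r,\theta)\mapsto(v+v_0,r,\theta+\theta_0)$. Near a singular point, the transition maps of an $\BTZ$-manifold have the same form.
\end{lem}
\begin{proof}
Such an element preserves $\Delta$. The stabilizer of $\Delta$ in $\isom_0$ consists of the maps $(v,r,\theta)\mapsto(\lambda v+v_0,r/\lambda,\lambda\theta+\theta_0)$ with $\lambda>0$. Such a map conjugates $P_a$ to $P_{\lambda a}$, so $\lambda=1$. A transition map sends a meridian of the axis to a meridian, so it lifts to an element of $\isom_0$ conjugating $P_{2\pi}$ to $P_{\pm2\pi}$.
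\end{proof}

\subsubsection*{Topology of globally hyperbolic $\BTZ$-manifolds}

The usual flow argument \cite{Ger70} applies in our setting.

\begin{lem}\label{lem:split}
An $\BTZ$-manifold $M$ carries a flow whose orbits are inextendible future causal curves and include the singular lines. For every Cauchy-surface $C$, the flow defines a homeomorphism $C\times\R\to M$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:rigid}, $M$ is smooth. With a partition of unity, combine a future timelike vector field on $\reg(M)$ and the fields $\partial_v$ of the singular charts. The result vanishes nowhere, is future causal on $\reg(M)$ and equals $\partial_v$ along $\sing(M)$. Rescale it to make it complete. Its orbits are inextendible causal curves, so the continuous map $C\times\R\to M$ is bijective. It is a homeomorphism by invariance of domain.
\end{proof}

In particular $C$ is closed and separates $M$, and a marking can be moved along the flow to any other Cauchy-surface. Any causal segment can be prolonged by orbits, so it meets $C$ at most once.

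\subsubsection*{Admissible representations}

We denote by $\Gamma_c$ the peripheral subgroups of $\Gamma$, that is, the conjugates of the cyclic groups generated by simple loops around the points of $S$. The group $\Gamma$ permutes the indices $c$ with $s$ orbits, and the stabilizer of $c$ is $\Gamma_c$. When a representation $\rho:\Gamma\to\isom_0$ is given, we write $\gamma x$ for $\rho(\gamma)x$ and $\rho_L$ for the linear part.

\begin{defi}[Admissible representation]
A representation $\rho:\Gamma\to\isom_0$ is admissible if $\rho_L$ is the holonomy of a complete hyperbolic metric of finite area on $\Sigma^*$, and each $\rho(\Gamma_c)$ has a fixed point in $\Mink$.
\end{defi}

The tangent space of $\T_{g,s}$ at $\rho_L$ is the space of classes in $H^1(\Gamma,\mathfrak{so}(1,2))$ which vanish on every $\Gamma_c$ \cite{Wei64,Gol84}. The adjoint representation of $\SO_0(1,2)$ is isomorphic to the standard one. A cocycle is thus the translation part of a representation $\rho$, and its class vanishes on $\Gamma_c$ exactly when $\rho(\Gamma_c)$ has a fixed point. As in \cite{Bru21}, this identifies $T\T_{g,s}$ with the set of admissible representations up to conjugacy. We allow conjugation by $\isom^\uparrow$, which amounts to choosing $\rho_L$ compatible with the orientation of $\Sigma$ and conjugating by $\isom_0$.

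A \emph{frame} at $c$ is an element $A_c\in\isom_0$ such that
$$\rho(\Gamma_c)=A_c\langle P_{2\pi}\rangle A_c^{-1}.$$
Every parabolic element of $\SO_0(1,2)$ is conjugate to $P_{2\pi}$ or $P_{-2\pi}$, so admissible representations have frames. A frame carries $\Delta,u,r,v,\theta$ to objects $\Delta_c,u_c,r_c,v_c,\theta_c$. By Lemma \ref{lem:rigid}, the line $\Delta_c$, the vector $u_c$ and the affine function $r_c$ depend only on $\rho$ and $c$, so they are permuted by $\Gamma$. The coordinates $v_c$ and $\theta_c$ are defined up to additive constants.

We use three classical facts.
\begin{enumerate}
\item[(F1)] A subgroup of $\SO_0(1,2)$ without elliptic elements is discrete or elementary, and elementary subgroups are solvable \cite[\S2.4]{Kat92}.
\item[(F2)] The conjugacy classes of maximal parabolic subgroups of a torsion-free Fuchsian group correspond to the cusps of the quotient surface. For a lattice, small enough horocyclic neighborhoods of the cusps are embedded and disjoint, and their complement is relatively compact. A lattice contains hyperbolic elements, and all its orbits in $\partial\HH$ are dense \cite{Bea83,Kat92}.
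\item[(F3)] An isomorphism between the fundamental groups of two orientable hyperbolic surfaces of finite type which matches their peripheral subgroups is induced by a homeomorphism (Dehn--Nielsen--Baer, see \cite[Chapter 8]{FM12}).
\end{enumerate}

\section{The development of a Cauchy-surface}\label{sec:graph}

Let $Y$ be the universal cover of $\Sigma^*$. A map $\phi$ with values in $\Mink$ is \emph{acausal} on a set if $q(\phi(y)-\phi(y'))>0$ for all distinct $y,y'$ in this set. The next definition records all that we need to know about a Cauchy-surface.

\begin{defi}[Initial surface]
An initial surface of holonomy $\rho:\Gamma\to\isom_0$ is a continuous, $\rho$-equivariant, locally acausal map $\phi:Y\to\Mink$ which behaves as follows at the punctures.

The points of $S$ have disjoint closed disc neighborhoods. Each disc has polar coordinates $(r,\theta)$, $r\le R$, and carries a continuous function $f$ which attains its maximum only at the center $O$. Let $Y_c\simeq\,]0,R]\times\R$ be the lift of a punctured disc which is preserved by $\Gamma_c$. Then $\phi$ is acausal on $Y_c$ and, for some frame $A_c$,
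$$\phi(r,\theta)=A_c\,\D_0\big(f(r,\theta),r,\theta\big)\qquad\text{on }Y_c .$$
\end{defi}

We write $X=\phi(Y)$. The \emph{vertex} $p_c=\lim_{r\to0}\phi(r,\theta)$ is the point of $\Delta_c$ where $v_c=f(O)$. Since $\phi$ is bounded on $]0,R]\times[0,2\pi]\subset Y_c$,
\begin{equation}\label{eq:bounded}
X=\Gamma K\quad\text{for some bounded set }K\subset\Mink .
\end{equation}
We say that $\phi$ is \emph{expanding} if $t$ is not bounded above on $X$. By \eqref{eq:par} this always holds when $s>0$.

\begin{lem}\label{lem:initial}
Let $M$ be marked by a Cauchy-surface $C$. The restriction of a developing map to the lift $Y$ of $C\cap\reg(M)$ is an initial surface.
\end{lem}
\begin{proof}
Causal segments meet $C$ at most once, so the restriction is acausal in every convex chart of $\reg(M)$.

Around a singular point $p\in C$, take a chart $\{|v|\le a,\ r\le R\}$ with $p$ at the origin. The two ends of its axis lie on opposite sides of $C$. For small $R$, so do the discs $\{v=\pm a\}$. Each segment on which $r$ and $\theta$ are constant is causal, so it meets $C$ exactly once. In the chart, $C$ is therefore a graph $v=f(r,\theta)$, and $f$ is continuous because its graph is compact. Every point other than $p$ with $v\ge0$ is reached from $p$ by a causal curve, so $f<0=f(O)$ away from $O$.

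Finally, suppose that two distinct points of the developed graph are joined by a causal segment of $\Mink$. As $r$ and $v$ are monotonic along it, this segment projects to a causal curve in the chart which meets $C$ twice. This is impossible.
\end{proof}

A marked manifold is called \emph{expanding} if this initial surface is. We check in section \ref{sec:univ} that, for $s=0$, this depends neither on the developing map nor on $C$.

Given an initial surface $\phi$ and $0<\eps<R$, define an equivariant map $\phi_\eps$ by
$$\phi_\eps=\phi+\max\Big(0,\frac1r-\frac1\eps\Big)u_c\quad\text{on each }Y_c,\qquad\phi_\eps=\phi\quad\text{elsewhere}.$$
If $s=0$, this is just $\phi$.

\begin{prop}\label{prop:graph}
The map $\phi_\eps$ is a homeomorphism from $Y$ onto the graph $G_\eps=\{t=h(\xi)\}$ of a function $h:\R^2\to\R$ such that $|h(\xi)-h(\xi')|<|\xi-\xi'|$ for $\xi\ne\xi'$. Moreover $\phi$ is acausal on all of $Y$.
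\end{prop}
\begin{proof}
Adding a non-increasing function of $r$ to $v$ can only increase \eqref{eq:q}. So $\phi_\eps$ is acausal on each $Y_c$, and locally acausal on $Y$. We claim that there is $\delta>0$ such that every $y\in Y$ has a compact neighborhood $V$ on which $\phi_\eps$ is acausal, with
$$q\big(\phi_\eps(y')-\phi_\eps(y)\big)\ge\delta^2\qquad\text{for all }y'\in\partial V.$$
For $y$ in a compact set this follows from continuity and local acausality. By equivariance, it remains to treat $y=(r,\theta)\in Y_c$ with $r$ small. Take $V=[r/2,2r]\times[\theta-1/r,\theta+1/r]$. For $y'=(r',\theta')\in V$, formula \eqref{eq:q} gives
$$q\big(\phi_\eps(y')-\phi_\eps(y)\big)=q\big(\phi(y')-\phi(y)\big)+\frac{2(r-r')^2}{rr'},$$
and both terms are non-negative. If $r'$ is $r/2$ or $2r$, the second term equals $1$. If $|\theta-\theta'|=1/r$, the first is at least $\frac12-4r\max|f|$, which exceeds $\frac14$ for small $r$. This proves the claim.

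Let $F:Y\to\R^2$ be the $\xi$-component of $\phi_\eps$. Since $|\xi|^2\ge q(t,\xi)$, the map $F$ is injective on $V$, so it is a local homeomorphism by invariance of domain. For the same reason $F(\partial V)$ misses the open disc $U$ of radius $\delta$ about $F(y)$. Thus $F(V)\cap U$ is open and closed in $U$, and $F$ has a continuous section over $U$ through $y$. As $y$ is arbitrary, every disc of radius $\delta/2$ is evenly covered. So $F$ is a covering of $\R^2$, hence a homeomorphism.

The image of $\phi_\eps$ is therefore a graph. The inequality on $h$ holds locally, and then globally by subdividing segments. Thus $\phi_\eps$ is acausal on $Y$. At any two given points $\phi$ agrees with $\phi_\eps$ for small $\eps$, so $\phi$ is acausal too.
\end{proof}

The points strictly above $G_\eps$ form the set $I^+(G_\eps)$, and those strictly below form $I^-(G_\eps)$. Both sets are $\Gamma$-invariant. Every timelike line meets $G_\eps$ exactly once.

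\section{The holonomy of an initial surface}\label{sec:hol}

\subsection{Admissibility}

\begin{prop}\label{prop:adm}
The holonomy of an initial surface is admissible.
\end{prop}
\begin{proof}
The group $\Gamma$ acts freely on $G_\eps\simeq Y$, so $\rho$ is faithful. The kernel of $\rho_L$ acts by translations, so it is an abelian normal subgroup of $\Gamma$. As $\chi(\Sigma^*)<0$, it is trivial.

An isometry with elliptic linear part preserves a timelike line. If it belonged to $\rho(\Gamma)$, it would fix the point where this line meets $G_\eps$. So $\rho_L(\Gamma)$ has no elliptic element. It is not solvable, so it is discrete by (F1).

The surface $\HH/\rho_L(\Gamma)$ has fundamental group $\Gamma$. If $s=0$ it is closed, since $\Gamma$ is not free. If $s>0$, the loops around the points of $S$ generate pairwise non-conjugate maximal cyclic subgroups, with parabolic images. They therefore represent loops around $s$ distinct cusps. These loops are linearly dependent in homology, whereas loops around a proper subset of the ends of a surface are independent. So there is no other end, and the area is finite. By (F3), $\rho_L$ is the holonomy of a complete metric of finite area on $\Sigma^*$. Finally $\rho(\Gamma_c)$ fixes the points of $\Delta_c$.
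\end{proof}

\subsection{An initial surface of given holonomy}

Let $\rho$ be admissible. We view $\HH$ as the set of future unit timelike vectors, and identify it equivariantly with $Y$. By (F2), for small $\kappa>0$ the horodiscs
$$B_c=\{n\in\HH\ :\ -\langle n,u_c\rangle\le\kappa\}$$
are pairwise disjoint. It follows that there is $\mu>0$ with
\begin{equation}\label{eq:mu}
t(u_c)\ge\mu\quad\text{for all }c,\qquad-\langle u_c,u_{c'}\rangle\ge\mu\quad\text{for all }c\ne c'.
\end{equation}
Indeed $e$ lies in at most one $B_c$, so $t(u_c)>\kappa$ with at most one exception. The unit vector proportional to $u_c+u_{c'}$ is not in $B_c\cap B_{c'}$, which gives $-\langle u_c,u_{c'}\rangle>2\kappa^2$.

\begin{prop}\label{prop:exist}
Every admissible $\rho$ is the holonomy of an expanding initial surface.
\end{prop}
\begin{proof}
Choose frames whose origins $A_c(0)\in\Delta_c$ are permuted by $\Gamma$. A partition of unity on $\Sigma^*$ gives a smooth equivariant map $\sigma:\HH\to\Mink$ equal to $A_c(0)$ on each $B_c$. For a unit tangent vector $\omega$ at $n\in\HH$, write $\dd\sigma(\omega)=an+\zeta$ with $\zeta\perp n$. The function $|a|+|\zeta|$ is $\Gamma$-invariant and vanishes over the horodiscs, so it is bounded by some $b$. Fix $T>b$ and put
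$$\phi(n)=Tn+\sigma(n).$$
This map is $\rho$-equivariant. The vector $\dd\phi(\omega)=an+(T\omega+\zeta)$ is spacelike, because $|T\omega+\zeta|\ge T-|\zeta|>|a|$. So $\phi$ is a spacelike immersion, hence locally acausal.

It maps $B_c$ homeomorphically onto $\{v_c=T^2/(2r_c),\ 0<r_c\le R\}$, where $R=T\kappa$. We use $(r_c,\theta_c)$ as polar coordinates around the punctures. On $[0,R/2]$, replace the function $T^2/(2r)$ by its tangent line at $R/2$. This gives a continuous strictly decreasing function $f(r)$ on $[0,R]$, whose graph is acausal by \eqref{eq:q}. The map $\phi$ modified in this way is an initial surface.

It remains to see that $\phi$ is expanding when $s=0$. Along a geodesic ray issued from $e$, the derivative of $t\circ\phi$ at distance $d$ is at least $T\sinh d-b\cosh d$, which tends to $+\infty$.
\end{proof}

\section{The maximal spacetime of given holonomy}\label{sec:max}

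Throughout this section $\rho$ is admissible.

\subsection{The invariant domain}

A \emph{future half-space} is a set $\{\langle\cdot,w\rangle\le a\}$ with $w$ future lightlike. A \emph{past half-space} is defined by the opposite inequality.

Suppose that $\rho_L(\gamma)$ is hyperbolic, with future lightlike eigenvectors $w^\pm$ for the eigenvalues $\lambda^{\pm1}$, $\lambda>1$. There is a point $x_\gamma$ such that $w^0=\gamma x_\gamma-x_\gamma$ is fixed by $\rho_L(\gamma)$. It is unique up to adding a vector orthogonal to $w^+$ and $w^-$. Define
$$H_\gamma=\{x:\langle x-x_\gamma,w^+\rangle\le0\},\qquad E=\bigcap_{\rho_L(\gamma)\text{ hyperbolic}}H_\gamma,\qquad\Omega=\mathrm{Int}(E).$$
The set $E$ is closed, convex and $\Gamma$-invariant, and it depends only on $\rho$. Clearly $J^+(E)=E$, $J^+(\Omega)=\Omega$ and $I^+(E)\subset\Omega$.

\begin{lem}\label{lem:domain}\
\begin{enumerate}[(i)]
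\item The function $t$ is bounded below on every invariant subset of a future half-space, in particular on $E$. It is bounded above on every invariant subset of a past half-space.
\item Each $r_c$ is non-negative on $E$.
\item Let $L\subset\Omega$ be compact. The functions $r_c$ have a common positive lower bound on $L$. For each $a\in\R$, only finitely many translates $\gamma L$, $\gamma\in\Gamma$, meet $\{t\le a\}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $\langle\cdot,w\rangle$ is bounded above on an invariant set, so is $\langle\cdot,\rho_L(\gamma)w\rangle$ for each $\gamma$. The directions of these vectors are dense in the light cone by (F2), so $e$ is a positive combination of three of them. Hence $t=-\langle\cdot,e\rangle$ is bounded below. The other case is symmetric.

(ii) If $r_c(x)<0$, then $t$ is not bounded below on $\Gamma_c\,x$, by \eqref{eq:par}.

(iii) Choose $\eta>0$ with $L-\eta e\subset E$. For $x\in L$, (i) and (ii) give
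$$r_c(x)\ge\eta\,t(u_c)\ge\eta\mu,\qquad t(\gamma x)\ge\inf_Et+\eta\,t\big(\rho_L(\gamma)e\big).$$
The last term tends to $+\infty$ with $\gamma$, because $\rho_L$ is discrete and faithful.
\end{proof}

\begin{lem}\label{lem:expanding}
An initial surface $\phi$ of holonomy $\rho$ is expanding if and only if $X\subset E$. In that case $G_\eps\subset E$ for all $\eps$. If $s=0$, exactly one of the initial surfaces $\phi$ and $-\phi$ is expanding.
\end{lem}
\begin{proof}
Let $\rho_L(\gamma)$ be hyperbolic and put $x=x_\gamma+w^+-w^-$. Then $\gamma^kx=x_\gamma+kw^0+\lambda^kw^+-\lambda^{-k}w^-$. For $y\in G_\eps$ and $|k|\to\infty$, this gives
$$q(\gamma^kx-y)=-2\lambda^k\langle y-x_\gamma,w^+\rangle+2\lambda^{-k}\langle y-x_\gamma,w^-\rangle+O(k^2).$$
If $x$ is on or below $G_\eps$, no $\gamma^kx$ lies in $I^+(y)$, and letting $k\to+\infty$ gives $\langle y-x_\gamma,w^+\rangle\le0$. If $x$ is above $G_\eps$, no $\gamma^kx$ lies in $I^-(y)$, and letting $k\to-\infty$ gives $\langle y-x_\gamma,w^-\rangle\ge0$. Thus $G_\eps$ lies in $H_\gamma$ or in a past half-space.

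If $\phi$ is expanding, $t$ is not bounded above on $G_\eps$, so Lemma \ref{lem:domain}(i) excludes the second case. Hence $G_\eps\subset E$ for all $\eps$, and $X\subset E$. This settles the case $s>0$.

If $s=0$, then $X=G_\eps$ is an entire graph contained in a future or in a past half-space. In the first case $t$ is unbounded above on $X$, and it is bounded below by Lemma \ref{lem:domain}(i). In the second case the reverse holds. The remaining assertions follow.
\end{proof}

\begin{lem}\label{lem:inside}
Let $\phi$ be an expanding initial surface of holonomy $\rho$. Then:
\begin{enumerate}[(i)]
\item $G_\eps\subset\Omega$ for all $\eps$, and so $X\subset\Omega$;
\item each vertex $p_c$ lies in the relative interior of $E\cap\Delta_c$ in $\Delta_c$;
\item $J^+(p_c)$ does not meet $X$.
\end{enumerate}
\end{lem}
\begin{proof}
If every future lightlike ray from a point meets $E$, then this point is in $E$. Indeed $\langle\cdot,w^+\rangle$ is constant along the ray directed by $w^+$.

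(i) Let $x=(h(\xi),\xi)\in G_\eps$. There is $\eta>0$ such that $h<h(\xi)+1-\eta$ on the unit circle about $\xi$. Every future lightlike ray from $x-\eta e$ then crosses $G_\eps$. So $x-\eta e\in E$ and $x\in\Omega$.

(ii) Let $p\in\Delta_c$ satisfy $\max_{r=R}f<v_c(p)<f(O)$. One future lightlike ray from $p$ passes through $p_c$, which lies in $\overline X\subset E$. Along each of the others $v_c$ and $\theta_c$ are constant, so it meets $\phi(Y_c)$ by the intermediate value theorem. Thus $E$ contains $p$ and the ray of $\Delta_c$ above $p$.

(iii) Let $x\in X$. As $x\in\Omega$ we have $r_c(x)>0$, so $x$ has coordinates $(v,r,\theta)$ in the frame $A_c$. Let $x'$ be the image of $(r',\theta)\in Y_c$, where $r'=\min(r,R)$. By Proposition \ref{prop:graph}, either $x=x'$ or
$$0<q(x-x')=-2\big(v-f(r',\theta)\big)(r-r').$$
In both cases $v\le f(r',\theta)<f(O)$. Hence $q(x-p_c)=2r\,(f(O)-v)>0$.
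\end{proof}

\subsection{Adding the singular lines}

By Proposition \ref{prop:exist} and Lemma \ref{lem:inside}, $\Omega$ is not empty and $E$ meets every $\Delta_c$. By Lemma \ref{lem:domain}(iii), $\Gamma$ acts properly on $\Omega$. It acts freely since it is torsion-free. So $\Omega/\Gamma$ is a flat spacetime, with universal cover $\Omega$ and holonomy $\rho$.

Since $t$ is bounded below on $E$, the set $E\cap\Delta_c$ is a closed future ray. \emph{From now on we normalize $v_c$ to vanish at the origin $o_c$ of this ray.} The functions $v_c$ are then permuted by $\Gamma$. This adds constants to the functions $f$ of an expanding initial surface, and Lemma \ref{lem:inside}(ii) now reads $f(O)>0$.

With $\mu$ as in \eqref{eq:mu}, put
$$W_c=\{0<r_c<\mu\,v_c\}\subset I^+(o_c)\subset\Omega .$$
A point $x\in W_c$ lies in the causal future of $o_c+v_c(x)u_c$. For $c'\ne c$ we get
$$r_{c'}(x)\ \ge\ r_{c'}(o_c)-v_c(x)\langle u_c,u_{c'}\rangle\ \ge\ \mu\,v_c(x)\ >\ r_c(x).$$
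The sets $W_c$ are therefore pairwise disjoint. They project onto $s$ disjoint open subsets $W_c/\Gamma_c$ of $\Omega/\Gamma$, and the frames identify each of these with the regular part of $W=\{r<\mu v\}\subset\BTZ$.

\begin{defi}
The space $M_\rho$ is obtained by gluing $s$ copies of $W$ to $\Omega/\Gamma$ along these identifications.
\end{defi}

This space is Hausdorff. Indeed two singular points lie in the same copy of $W$ or in disjoint copies. By Lemma \ref{lem:domain}(iii), a regular point has a neighborhood which misses $\{r<\eta\}$ in every copy of $W$, for some $\eta>0$. So $M_\rho$ is an $\BTZ$-manifold with $s$ singular lines, and $\reg(M_\rho)=\Omega/\Gamma$.

\subsection{Initial surfaces are Cauchy-surfaces}

Let $\phi$ be an expanding initial surface of holonomy $\rho$. It is injective and equivariant, so it induces an injection $\Sigma^*\to\Omega/\Gamma$. Since $f(O)>0$, near a puncture this injection parametrizes the graph of $f$ in the corresponding copy of $W$. It thus extends to an embedding $\Sigma\to M_\rho$, whose image we denote by $C_\phi$.

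\begin{prop}\label{prop:cauchy}
The surface $C_\phi$ is a Cauchy-surface of $M_\rho$.
\end{prop}
\begin{proof}
Each singular line meets $C_\phi$ once. Let $\beta$ be any other inextendible causal curve. Its regular part lifts to an inextendible causal curve $\alpha$ of $\Omega$. If this regular part converges in the past to a singular point, of coordinate $v_1$, then $\beta$ also contains the piece $]0,v_1]$ of the singular line. Otherwise $\beta$ has no singular point.

\medskip\noindent\underline{Step 1: $\beta$ meets $C_\phi$ at most once.}
Since $\phi$ is acausal, $\alpha$ meets $X$ at most once. Suppose that $\beta$ contains a singular point of $C_\phi$. Then $\alpha$ starts in some $W_c$, and $v_c\ge v_1\ge f(O)$ along $\alpha$. So $\alpha\subset J^+(p_c)$, and $\alpha$ misses $X$ by Lemma \ref{lem:inside}(iii).

\medskip
To find an intersection point, fix $x\in\alpha$. By Lemma \ref{lem:domain}(iii) we can choose $\eps$ smaller than every $r_c(x)$. Write $G=G_\eps$.

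\medskip\noindent\underline{Step 2: the case where $x$ is on or below $G$.}
Every $r_c$ exceeds $\eps$ on $J^+(x)$, so $J^+(x)\cap G\subset X$. Write $X=\Gamma K$ as in \eqref{eq:bounded}. If $\gamma K$ meets $J^+(x)$, then $t(\gamma^{-1}x)\le\sup_Kt$. By Lemma \ref{lem:domain}(iii) this holds for finitely many $\gamma$ only. So $t$ is bounded on $J^+(x)\cap G$. It is then bounded on the part of $J^+(x)$ below $G$, because each point of this part lies vertically below a point of $J^+(x)\cap G$.

On the other hand $t\to+\infty$ along $\alpha$, for otherwise $\alpha$ would have a future endpoint in $J^+(x)\subset\Omega$. So $\alpha$ meets $J^+(x)\cap G$, which is contained in $X$.

\medskip\noindent\underline{Step 3: the case where $x$ is above $G$.}
Since $t$ is bounded below on $\Omega$, the curve $\alpha$ has a past endpoint $z\in\Mink$, and $z\notin\Omega$. The points on or above $G$ are in $\Omega$ by Lemma \ref{lem:inside}(i). So $z$ is below $G$, and $\alpha$ meets $G$ at some point $y$.

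Assume that $\alpha$ misses $X$. Then for some $c$ we have, at $y$,
$$0<r_c<\eps\qquad\text{and}\qquad v_c>f(r_c,\theta_c).$$
These inequalities persist along $\alpha$ in the past of $y$: the first because $r_c$ is positive and monotonic, the second because equality would give a point of $X$. If $r_c(z)$ were positive, $z$ would lie in $J^+(X)\subset\Omega$. Hence, toward the past, $r_c$ tends to $0$ and $v_c$ decreases to a limit $v_1\ge f(O)>0$. The regular part of $\beta$ thus converges to the singular point of coordinate $v_1$. So $\beta$ contains the singular point of coordinate $f(O)$, which belongs to $C_\phi$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:univ}}\label{sec:univ}

\begin{proof}
By Propositions \ref{prop:exist} and \ref{prop:cauchy}, $M_\rho$ is an expanding marked manifold of holonomy $\rho$. Its developing map is the inclusion of $\Omega$ in $\Mink$.

Let $M$ be an expanding manifold marked by a Cauchy-surface $C$. Let $\widetilde M$ be the universal cover of $\reg(M)$ and $\D:\widetilde M\to\Mink$ a developing map of holonomy $\rho$. We have $Y\subset\widetilde M$, and $\phi=\D|_Y$ is an expanding initial surface.

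By Lemma \ref{lem:split}, a meridian of a singular line generates a peripheral subgroup. So on each lift of the regular part of a small cylindrical chart, $\D=A_c\circ\D_0$ for some frame $A_c$. After a translation of the chart along its axis, this frame is normalized.

Call a causal line of $\Mink$ \emph{generic} if it meets none of the countably many lines $\Delta_c$.

\medskip\noindent\underline{Step 1: for a generic line $\Lambda$, each component of $\D^{-1}(\Lambda)$ meets $Y$.}
Such a component is mapped injectively into $\Lambda$, and it projects to an inextendible causal curve of $\reg(M)$. Suppose this curve has an endpoint on a singular line. Along the corresponding end of its development, for some $c$, the function $r_c$ tends to $0$ and $v_c$ stays bounded. So $q(\cdot-o_c)=-2r_cv_c$ tends to $0$. As $r_c$ is affine and non-constant on $\Lambda$, this end converges to a point $z\in\Lambda$ with $r_c(z)=0$ and $q(z-o_c)=0$. These two equations define $\Delta_c$, which contradicts genericity. The curve is therefore inextendible in $M$, and it meets $C$.

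\medskip\noindent\underline{Step 2: $\D(\widetilde M)\subset\Omega$.}
Consider a half-space $H_\gamma$ and its vector $w^+$. The line $\D(x)+\R w^+$ is generic unless $\D(x)$ lies in one of the countably many sets $\Delta_c+\R w^+$. So it is generic for a dense set of points $x\in\widetilde M$. For these points it meets $X\subset H_\gamma$ by Step 1, whence $\D(x)\in H_\gamma$. By density $\D(\widetilde M)\subset E$. Since $\D(\widetilde M)$ is open, it lies in $\Omega$.

\medskip\noindent\underline{Step 3: $\D$ is injective.}
A point of $\Omega$ lies on no $\Delta_c$, so it lies on a generic timelike line $\Lambda$. Since $\phi$ is acausal, at most one point of $Y$ is sent into $\Lambda$. By Step 1, $\D^{-1}(\Lambda)$ has at most one component, and $\D$ is injective on it.

\medskip\noindent\underline{Step 4: extension to the singular lines.}
So far $\D$ induces an embedding $j:\reg(M)\to\Omega/\Gamma$. Take a chart $\{|v-v_0|<a,\ r<a\}$ around a singular point, in which $\D=A_c\circ\D_0$. Letting $r\to0$ shows that $o_c+vu_c\in E$ whenever $|v-v_0|<a$. Hence $v_0>0$. After shrinking, the chart is contained in $W$, and $j$ is the restriction of this inclusion. So $j$ extends to a local isomorphism $j:M\to M_\rho$.

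The extension is injective. Otherwise two disjoint open subsets of $M$ would have images which overlap in an open set, and hence at a regular point. Finally $j(C)=C_\phi$ is a Cauchy-surface by Proposition \ref{prop:cauchy}. Any other Cauchy-surface of $M$ gives an initial surface of holonomy $\rho$, which is expanding by Step 2 and Lemma \ref{lem:expanding}. Its image under $j$ is therefore a Cauchy-surface too.
\end{proof}

The last argument shows that being expanding does not depend on the Cauchy-surface. By Lemma \ref{lem:expanding} it does not depend on the developing map either, since composing $\D$ with $A\in\isom^\uparrow$ replaces $X$ and $E$ by $AX$ and $AE$.

\section{Proof of Theorem \ref{theo:main}}

\begin{proof}
If $s>0$, every marked manifold is expanding. If $s=0$, reversing time replaces $\D$ by $-\D$, so by Lemma \ref{lem:expanding} exactly one of the two time orientations is expanding. We may thus represent the points of $\M_{g,s}$ by expanding manifolds. By Lemma \ref{lem:initial} and Proposition \ref{prop:adm}, holonomy then defines a map
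$$\mathrm{Hol}:\M_{g,s}\longrightarrow T\T_{g,s}.$$

\emph{Injectivity.} Let $M$ be Cauchy-maximal, with holonomy conjugate to $\rho$. After changing the developing map, and the orientation of $M$ if necessary, the holonomy equals $\rho$. The Cauchy-embedding $j:M\to M_\rho$ of Theorem \ref{theo:univ} is onto by maximality. It respects the markings because it lifts to the equivariant map $\D$. So $M$ is equivalent to $M_\rho$.

\emph{Surjectivity.} It suffices to show that $M_\rho$ is Cauchy-maximal. Let $\iota:M_\rho\to N$ be a Cauchy-embedding. It carries the marking of $M_\rho$ to a marking of $N$. Choose the developing map of $N$ which extends that of $M_\rho$. Then $N$ is expanding of holonomy $\rho$, and the embedding $j:N\to M_\rho$ of Theorem \ref{theo:univ} satisfies $j\circ\iota=\mathrm{id}$ on $\Omega/\Gamma$, hence on $M_\rho$ by density. Since $j$ is injective, $\iota$ is onto.
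\end{proof}

\end{document}
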